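\documentclass{amsart}
\usepackage{amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lc}{lc}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\newcommand{\newword}[1]{\textbf{#1}}

\title[A Gr\"obner basis for Drinfeld modular varieties]{A Gr\"obner basis for Drinfeld modular varieties, and Pink's presentation by $A$-reciprocal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The reciprocals of the $N$-torsion points of a Drinfeld module place the Drinfeld modular variety of level $N$ in a projective space. For $\Fq[t]$, in every rank and at every level, we give explicit generators for its homogeneous ideal, by degenerating it to a subcomplex of a no broken circuit complex. Pink proposed linear and quadratic equations and expected them to generate this ideal. In rank at least three we show that they do so exactly when $N$ is a product of linear polynomials. At his other levels, his compactification is not reduced.
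\end{abstract}
\maketitle

Let $A=\Fq[t]$, let $F$ be its fraction field with the absolute value $|a|=q^{\deg a}$, and let $\Cinf$ be the completed algebraic closure of $\Fq((1/t))$. Fix an integer $r\geq1$ and a monic nonconstant $N\in A$, and put $V=(A/N)^r$. A \newword{Drinfeld module} of rank $r$ is an action $a\mapsto\varphi_a$ of the $\Fq$-algebra $A$ on $\Cinf$ in which
$$\varphi_t(X)=tX+g_1X^q+\cdots+g_rX^{q^r},\qquad g_r\neq0.$$
A \newword{level structure} on $\varphi$ is an isomorphism of $A$-modules $\lambda\colon V\to\ker\varphi_N$. Up to isomorphism, the pairs $(\varphi,\lambda)$ are the $\Cinf$-points of the \newword{Drinfeld modular variety} $M_N$, a smooth irreducible variety of dimension $r-1$ over $F$ \cite{Dr,P2}.

Each pair has coordinates $y_v=1/\lambda(v)$, for $v\in V\setminus\{0\}$. These are the Eisenstein series of weight one. Let $S$ be the $F$-algebra generated by symbols $y_v$ subject to $y_{cv}=c^{-1}y_v$ for $c\in\Fq^\times$. It is a polynomial ring with one variable for each $\Fq$-line in $V$. Let $I\subseteq S$ be the homogeneous prime ideal of the polynomials that vanish at every pair $(\varphi,\lambda)$. Two families of relations in $I$ are known. The \newword{reciprocal relations} are
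\begin{equation}\label{eq:rec}
y_vy_w=y_{v+w}(y_v+y_w)\qquad(v,w,v+w\neq0),
\end{equation}
and the \newword{distribution relations} are
\begin{equation}\label{eq:dist}
a\,y_v=\sum_{aw=v}y_w\qquad(a\mid N,\ v\in aV\setminus\{0\}).
\end{equation}
The quotient $R$ of $S$ by \eqref{eq:rec} and \eqref{eq:dist} is Pink's ring of \newword{$A$-reciprocal maps} \cite{P2}.

Previous work determines $I$ when $N$ is a power of a linear polynomial. For $N=t$, the variety $\Proj S/I$ is the reciprocal plane of the arrangement of all $\Fq$-rational hyperplanes, and Pink and Schieder \cite{PSch} prove that \eqref{eq:rec} generates its ideal; the rank two case goes back to Cornelissen \cite{Co}. For $N=t^n$, Pink \cite{P2} proves that $R$ is a Cohen--Macaulay domain, equal to $S/I$. His proof rests on the invariants of a Sylow subgroup of $\GL_r(A/t^n)$, and he notes that it does not reach other levels. He defines $R$ for every coefficient ring $A$, and shows that $\Proj R$ compactifies $M_N$ for a cofinal set of levels, which we call \newword{admissible}. He expects that $R$ is always a domain at these levels, and suggests that the Cohen--Macaulay property persists. Gekeler \cite{G1,G2} studies the compactification by Eisenstein series analytically, and also raises the problem of finding presentations.

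In this paper we find generators of $I$ for all $r$ and $N$. The missing relations come from circuits. If $v_1,\ldots,v_j$ are independent over $\Fq$ but minimally dependent modulo a prime $P\mid N$, then
\begin{equation}\label{eq:intro}
P\,y_{v_1}\cdots y_{v_j}=\sum_H\ \sum_{Hw=v}y_{w_1}\cdots y_{w_j}.
\end{equation}
Here $H$ runs over an explicit finite set of $j\times j$ matrices of determinant $P$, and terms in which some $w_i$ is zero are regularized. Theorem~\ref{thm:main} says that \eqref{eq:rec} and \eqref{eq:intro} form a Gr\"obner basis of $I$, whose initial ideal is the Stanley--Reisner ideal of a complex $\Delta$ that we call the \newword{unimodular no broken circuit complex}. It follows that $S/I$ is Cohen--Macaulay and that $I$ is generated in degrees at most $r+1$. This bound is sharp.

We then use these equations to decide Pink's expectation (Theorem~\ref{thm:pink}). It holds in every rank if $N$ is a product of linear polynomials. For $r\geq3$ it fails at every other admissible level, where even the projective scheme $\Proj R$ is neither reduced nor Cohen--Macaulay. For each coefficient ring other than $\Fq[t]$ and each $r\geq4$, it fails at all but finitely many admissible levels. We do not determine $I$ for those rings, and for $r\leq2$ we do not classify the levels with $R=S/I$.

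The method is the one that Fink, Speyer and Woo \cite{FSW} apply to the graph of a reciprocal plane, extending Proudfoot and Speyer \cite{PS}. The leading terms of explicit relations cut out a pure complex built from no broken circuit sets. A degree computed independently equals the number of facets, and this shows that no relation has been missed. In our setting the leading terms are selected by the absolute values of the coefficients, and the degree comes from forgetting the level structure.

\section*{Acknowledgments}
Several other ideas are borrowed. Initial ideals over valued fields are as in Chan and Maclagan \cite{CM}. The induction in Lemma~\ref{lem:popov} is that of Ash and Rudolph \cite{AR}. For $j=2$ its matrices are the function field version, used by Armana \cite{Ar}, of those of Merel \cite{Me}. Summing partial fraction identities over a lattice is the basis of Sczech's cocycle \cite{Sc}, and Merel's matrices act on products of classical Eisenstein series in the work of Borisov and Gunnells \cite{BG}. The filtration in Proposition~\ref{prop:CM} adapts one of Maazen \cite{Ma}.

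\section{The unimodular no broken circuit complex}\label{sec:complex}

Choose an ordered basis of $V$ over $\Fq$. The \newword{height} of a nonzero vector is the position of its last nonzero coordinate, and the vector is \newword{monic} if that coordinate is $1$. The $y_v$ with $v$ monic are the variables of $S$. Order the monic vectors compatibly with height. In the matroid they represent over $\Fq$, a set contains no broken circuit exactly when its elements have distinct heights.

Primes of $A$ are taken to be monic. A family of vectors in a free $A/N$-module of finite rank is \newword{unimodular} if its reduction modulo each prime $P\mid N$ is linearly independent over $A/P$. Equivalently, it is part of a basis. An $\Fq$-subspace is unimodular if one, and hence each, of its $\Fq$-bases is. We define $\Delta$ to be the simplicial complex of the unimodular sets of monic vectors of $V$ with distinct heights. Write $[j]!=\prod_{i=1}^j(q^i-1)$.

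\begin{proposition}\label{prop:faces}
Every facet of $\Delta$ has $r$ vertices. For $0\leq j\leq r$, the number of faces with $j$ vertices is
$$\delta_j=\frac{|N|^{rj}}{[j]!}\prod_{P\mid N}\ \prod_{i=0}^{j-1}\bigl(1-|P|^{i-r}\bigr).$$
In particular $\delta_r=\#\GL_r(A/N)/[r]!$.
\end{proposition}

\begin{proof}
In an $\Fq$-subspace $U$ of dimension $j$ exactly $j$ heights occur, and $q^{i-1}$ monic vectors of $U$ have the $i$th smallest of them. So a unimodular $U$ is spanned by $q^{\binom j2}$ faces, while it has $q^{\binom j2}[j]!$ ordered bases. Hence $[j]!\,\delta_j$ is the number of unimodular $j$-tuples, which gives the formula.

Suppose a face spans $U$ and $j<r$. By the Chinese remainder theorem, $U$ lies in a unimodular subspace $U'$ of dimension $j+1$. We enlarge the face by a monic vector of $U'$ whose height does not occur in $U$.
\end{proof}

\begin{proposition}\label{prop:CM}
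The complex $\Delta$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $E$ be a finite $\Fq$-vector space and $\pi\colon E\to(A/N)^m$ an $\Fq$-linear surjection. Let $\cG(\pi)$ be the poset of nonzero subspaces of $E$ whose bases have unimodular images. We claim that $\cG(\pi)$ is $(m-2)$-connected. This is clear for $m\leq1$, so let $m\geq2$ and use induction.

For $0\leq d\leq\deg N$, let $E_d$ consist of the $v$ such that the last coordinate of $\pi(v)$ is represented by a polynomial of degree less than $d$. Let $\cG_d$ consist of the members of $\cG(\pi)$ inside $E_d$. Remove from $\cG_{d+1}$ the lines $\Fq v$ with $v\notin E_d$. Since $E_d$ is a hyperplane of $E_{d+1}$, what remains deformation retracts onto $\cG_d$ by $U\mapsto U\cap E_d$. The same map identifies the link of a removed line with $\cG(\pi_v)$, where
$$\pi_v\colon E_d\longrightarrow(A/N)^m/A\pi(v)\cong(A/N)^{m-1}.$$
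Division with remainder shows that $\pi_v$ is surjective, so the link is $(m-3)$-connected. Thus, up to homotopy, $\cG_{d+1}$ is obtained from $\cG_d$ by attaching cones over $(m-3)$-connected spaces. For $d=0$ the last coordinate of $\pi(v)$ is a unit, so $\cG(\pi_v)=\cG_0$ and the first cone produces a contractible space. Each later cone preserves $(m-2)$-connectedness. This proves the claim.

Now let $\cG$ be the poset of nonzero unimodular subspaces of $V$. Its upper intervals have the form $\cG(\pi)$ for $\pi\colon V/U\to V/AU$, and its other open intervals are Tits buildings. So $\cG$ is homotopy Cohen--Macaulay of dimension $r-1$. Quillen \cite[Cor.\ 9.7]{Q} shows that this property passes from the target of a strictly increasing poset map to its source, provided that the preimage of each closed lower interval is homotopy Cohen--Macaulay of the dimension of that interval. We apply this to the map sending a nonempty face of $\Delta$ to its span. The faces contained in $U$ form a join of $\dim U$ nonempty discrete sets, so the hypothesis holds.
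\end{proof}

\section{Initial ideals at infinity and Stanley--Reisner rings}\label{sec:init}

Let $\cO=\{a\in F\mid |a|\leq1\}$, a discrete valuation ring with residue field $\Fq$. The \newword{reduction} $\overline J$ of a homogeneous ideal $J\subseteq S=F[y]$ is the image of $J\cap\cO[y]$ in $\Fq[y]$. Fix a term order in which $y_v>y_w$ whenever $v$ has greater height than $w$, and let $\init J$ be the initial ideal of $\overline J$. Thus the initial monomial of a polynomial is the largest among its monomials whose coefficients have maximal absolute value.

The ring $\cO[y]/(J\cap\cO[y])$ is free over $\cO$ in each degree. So the passage from $J$ to $\init J$ consists of two flat graded degenerations. It preserves the Hilbert series, and $S/J$ is Cohen--Macaulay whenever $\Fq[y]/\init J$ is.

The Stanley--Reisner ideal $I(\Delta)\subseteq\Fq[y]$ is spanned by the monomials whose supports are not faces. Its quotient has Hilbert series
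\begin{equation}\label{eq:SR}
\Hilb(\Fq[y]/I(\Delta);s)=\sum_{j=0}^r\delta_j\left(\frac{s}{1-s}\right)^j.
\end{equation}
For a graded algebra $T$ of dimension at most $r$, put $\mult T=\lim_{s\to1^-}(1-s)^r\Hilb(T;s)$. We use the same criterion as \cite{FSW}; see also \cite[Exer.\ 8.13]{MS}.

\begin{lemma}\label{lem:degree}
If $K\supseteq I(\Delta)$ is a monomial ideal and $\mult(\Fq[y]/K)\geq\delta_r$, then $K=I(\Delta)$.
\end{lemma}

\begin{proof}
Otherwise $K$ contains a monomial supported in some facet. That facet has $r$ vertices, so the multiples of the monomial supported in it contribute $1$ to the limit. By \eqref{eq:SR}, $\mult(\Fq[y]/K)\leq\delta_r-1$.
\end{proof}

\section{The circuit relations}\label{sec:relations}

By Drinfeld's uniformization theorem \cite{Dr}, each $\varphi$ comes from a discrete free $A$-submodule $\Lambda\subset\Cinf$ of rank $r$. Its exponential $e_\Lambda(z)=z+\cdots$ is entire, $\Fq$-linear and surjective, has kernel $\Lambda$, and satisfies
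$$e_\Lambda(az)=\varphi_a(e_\Lambda(z)),\qquad\frac1{e_\Lambda(z)}=\sum_{x\in\Lambda}\frac1{x+z}.$$
A level structure identifies $V$ with $\Lambda'/\Lambda$, where $\Lambda'=N^{-1}\Lambda$.

The exponential can be written in terms of the $y_v$. Define $e(z)=z+\sum_{n\geq2}\alpha_nz^n\in S[[z]]$ by
$$e(Nz)=N\,e(z)\prod_{v\in V\setminus\{0\}}\bigl(1-y_v\,e(z)\bigr).$$
This equation gives $(N^{n-1}-1)\alpha_n$ as a polynomial over $\Fq$ in the $y_v$ and $\alpha_2,\ldots,\alpha_{n-1}$. So $\alpha_n$ is uniquely determined, lies in $\cO[y]$, and is homogeneous of degree $n-1$. Since $\varphi_N(X)=NX\prod_v(1-X/\lambda(v))$, the series $e$ specializes to $e_\Lambda$ at $(\varphi,\lambda)$. Put
$$Y_0(z)=\frac1{e(z)},\qquad Y_w(z)=\frac{y_w}{1+y_w\,e(z)}\quad(w\neq0).$$
The coefficient of $z^n$ in each $Y_w$ lies in $\cO[y]$ and is homogeneous of degree $n+1$. Only $Y_0$ has a pole, which is simple. At $(\varphi,\lambda)$, the series $Y_w(z)$ becomes the expansion at $z=0$ of $\sum_x1/(x+z)$, where $x$ runs over the lifts of $w$ to $\Lambda'$.

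A square matrix $H$ over $A$ is a \newword{Popov matrix} if each diagonal entry is monic and has larger degree than the other entries of its row. Its determinant is then monic of degree $\sum_i\deg H_{ii}$. So there are finitely many Popov matrices of a given size and determinant.

For each $j$, fix an $\Fq$-basis $\xi_1,\ldots,\xi_j$ of $\mathbb{F}_{q^j}\subset\Cinf$, written as a column $\xi$, and an element $\theta\in\mathbb{F}_{q^j}$ of trace $1$. Given a $j\times j$ Popov matrix $H$ and a column $w\in V^j$, put $\eta=H^{-1}\xi$. The $\eta_i$ are nonzero, since the $\xi_i$ are independent over $F$. Define
$$[w]_H=\Tr\Bigl(\theta\cdot\text{coefficient of $z^0$ in }\prod_{i=1}^jY_{w_i}(\eta_iz)\Bigr),$$
where the trace from $\mathbb{F}_{q^j}(t)$ to $F$ is applied to coefficients. This is a form of degree $j$ in $S$. If no $w_i$ is zero, then $[w]_H=y_{w_1}\cdots y_{w_j}$.

Let $P\mid N$ be prime. A \newword{$P$-circuit} is a column $v\in V^j$ whose entries are independent over $\Fq$, and whose images in $V/PV$ form a minimal dependent family over $A/P$. Thus $1\leq j\leq r+1$. Its \newword{circuit relation} is
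$$f_{P,v}=P\,y_{v_1}\cdots y_{v_j}-\sum_H\ \sum_{\substack{w\in V^j\\Hw=v}}[w]_H,$$
where $H$ runs over the $j\times j$ Popov matrices of determinant $P$. For $j=1$ this is \eqref{eq:dist} with $a=P$. These relations come from the following identity of rational functions.

\begin{lemma}\label{lem:popov}
Let $L\supseteq A^j$ be a finitely generated $A$-module of row vectors in $F^j$. Let $\cH(L)$ be the set of Popov matrices $H$ such that the rows of $H^{-1}$ form a basis of $L$. Then, for a column $x$ of indeterminates,
$$\frac1{x_1\cdots x_j}=\sum_{H\in\cH(L)}\frac1{\det H}\cdot\frac1{(H^{-1}x)_1\cdots(H^{-1}x)_j}.$$
\end{lemma}

\begin{proof}
Regard the elements of $L$ as linear forms in $x$. For a tuple $\ell=(\ell_1,\ldots,\ell_j)$ of nonzero elements of $L$, put $\omega(\ell)=\det(\ell)/(\ell_1\cdots\ell_j)$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\sum_{i=0}^j(-1)^i\,\omega(\ell_0,\ldots,\widehat{\ell_i},\ldots,\ell_j)=0.
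\end{equation}
Let $U$ be the $\Fq$-span of an $A$-basis of $L$. A nonzero element of $L$ is uniquely a polynomial in $t$ with coefficients in $U$, and we write $\lc_U$ for its leading coefficient. Summing over all such subspaces $U$, put
$$\omega'(\ell)=\sum_U\omega(\lc_U\ell_1,\ldots,\lc_U\ell_j).$$
The term of $U$ is nonzero exactly when the $u_i=\lc_U\ell_i$ form a basis of $U$. In that case $\ell=Hu$ for a Popov matrix $H$. Conversely, a factorization $\ell=Hu$, with $H$ a Popov matrix and $u$ a basis of $L$, arises in this way from the $\Fq$-span of $u$. Since $\ell$ determines $\det H$, the sum is finite. The lemma is the equality $\omega=\omega'$ at $(x_1,\ldots,x_j)$, and we prove this equality at every $\ell$.

If $\ell$ is dependent, both sides vanish. For independent $\ell$ we induct on the index of $\sum A\ell_i$ in $L$. If the index is $1$, then $H$ must be the identity, and $\omega'(\ell)=\omega(\ell)$. Otherwise choose $\ell_0=\sum c_i\ell_i$ in $L\setminus\sum A\ell_i$. After subtracting polynomial parts we have $|c_i|<1$ for all $i$. Each tuple in \eqref{eq:cramer} other than $\ell$ is then dependent or has smaller index. As $\omega'$ satisfies \eqref{eq:cramer} term by term, the induction is complete.
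\end{proof}

\section{Main theorem and proof}

We can now describe the ideal of $M_N$.

\begin{theorem}\label{thm:main}
Let $r\geq1$ and let $N\in\Fq[t]$ be monic and nonconstant. Then
\begin{enumerate}
\item The ideal $I$ is generated by the following elements:
\begin{itemize}
\item $y_vy_w-y_{v+w}(y_v+y_w)$, where $v$, $w$ and $v+w$ are nonzero;
\item $f_{P,v}$, where $P$ is a prime dividing $N$ and $v$ is a $P$-circuit.
\end{itemize}
\item The ideal $\init I$ is generated by the following initial monomials of these elements:
\begin{itemize}
\item $y_vy_w$, where $v\neq w$ are monic vectors of the same height;
\item $y_{v_1}\cdots y_{v_j}$, where $v$ is a $P$-circuit of monic vectors of distinct heights.
\end{itemize}
\item The ideal $\init I$ is the Stanley--Reisner ideal $I(\Delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $J$ and $K$ for the ideals generated by the lists in (1) and (2). The work lies in the inclusions
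$$J\subseteq I,\qquad I(\Delta)\subseteq K\subseteq\init J.$$
We begin by deducing the theorem from them.

Let $G_i\in S$ be the coefficient of $X^{q^i}$ in $e(t\,e^{-1}(X))$, where $e^{-1}$ is the inverse under composition. It is homogeneous of degree $q^i-1$ and takes the value $g_i$ at $(\varphi,\lambda)$. Since $\Cinf$ is uncountable, there is a Drinfeld module $\varphi$ whose coefficients $g_1,\ldots,g_r$ are algebraically independent over $F$. Its $n=\#\GL_r(A/N)$ level structures give $n$ distinct points of affine space. Choose monomials $m_1,\ldots,m_n$ whose matrix of values at these points is invertible. Suppose that $\sum_kh_k(G_1,\ldots,G_r)\,m_k\in I$ for some polynomials $h_k$ over $F$. Evaluating at the $n$ points gives $h_k(g_1,\ldots,g_r)=0$, so every $h_k$ is zero. Hence, coefficient by coefficient,
$$\Hilb(S/I;s)\geq\frac{\sum_ks^{\deg m_k}}{\prod_{i=1}^r(1-s^{q^i-1})}.$$
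By Proposition~\ref{prop:faces} we get $\mult(S/I)\geq n/[r]!=\delta_r$. Our inclusions give $I(\Delta)\subseteq K\subseteq\init J\subseteq\init I$, and Lemma~\ref{lem:degree} shows that all four ideals are equal. Then $J\subseteq I$ have the same Hilbert series, so $J=I$.

\smallskip
\emph{The inclusion $J\subseteq I$.} The reciprocal relations hold because $\lambda$ is additive. Let $v$ be a $P$-circuit. There is a row vector $a\in A^j$, nonzero modulo $P$, with $av\in PV$, and modulo $P$ it is unique up to a scalar. Put $L=A^j+A\,a/P$. Since $L/A^j\cong A/P$, every member of $\cH(L)$ has determinant $P$.

No other matrix contributes to $f_{P,v}$. Indeed, suppose that $\det H=P$ and $Hw=v$. A row vector annihilating $H$ modulo $P$ also annihilates $v$ modulo $P$, so $aH\equiv0\pmod P$. Thus $L\subseteq A^jH^{-1}$. Both modules contain $A^j$ with index $|P|$, so they are equal.

Fix $(\varphi,\lambda)$ and identify $V$ with $\Lambda'/\Lambda$. Let $x\in(\Lambda')^j$ be any lift of $v$. As $\Lambda\subseteq P\Lambda'$, we have $ax\in P\Lambda'$, and so $H^{-1}x\in(\Lambda')^j$ for each $H\in\cH(L)$. It follows that $x\mapsto H^{-1}x$ is a bijection from the lifts of $v$ to the lifts of the solutions of $Hw=v$. For all sufficiently small $z\neq0$, independently of $x$, Lemma~\ref{lem:popov} at the point $x+z\xi$ gives
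$$\frac P{\prod_i(x_i+\xi_iz)}=\sum_{H\in\cH(L)}\frac1{\prod_i\bigl((H^{-1}x)_i+(H^{-1}\xi)_iz\bigr)}.$$
Sum this over $x$. The terms tend to zero because $\Lambda'$ is discrete, so the sums converge and may be rearranged. We find that
$$P\prod_iY_{v_i}(\xi_iz)=\sum_{H\in\cH(L)}\ \sum_{Hw=v}\ \prod_iY_{w_i}\bigl((H^{-1}\xi)_iz\bigr)$$
at $(\varphi,\lambda)$. The coefficient of $z^0$ on the left is $P\,y_{v_1}\cdots y_{v_j}$. The same identity holds for each Galois conjugate $\xi^\sigma$ of $\xi$. Multiply it by $\theta^\sigma$, take the coefficient of $z^0$, and sum over $\sigma$. The result is that $f_{P,v}$ vanishes at $(\varphi,\lambda)$.

\smallskip
\emph{The inclusion $K\subseteq\init J$.} If $v\neq w$ are monic of the same height, then $v-w$ has smaller height. The reciprocal relation for $v$ and $-w$ is, up to sign, $y_vy_w+y_{v-w}(y_v-y_w)$, and its initial monomial is $y_vy_w$.

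Now let $v$ be a $P$-circuit. We show that all coefficients of the terms $[w]_H$ of $f_{P,v}$ have absolute value less than $|P|$. Then $f_{P,v}/P$ lies in $\cO[y]$ and reduces to $y_{v_1}\cdots y_{v_j}$.

Dividing each row of $H$ by its diagonal entry gives a matrix over $\cO$ that reduces to the identity. So $H^{-1}$ has entries in $\cO$. Because the $\xi_i$ are constants independent over $\Fq$, the number $|\eta_i|$ is the largest absolute value of an entry in row $i$ of $H^{-1}$. In particular $|\eta_i|\leq1$. Put $Z=\{i\mid w_i=0\}$. The coefficients of $Y_{w_i}(\eta_iz)$ are bounded by $|\eta_i|^{-1}$ for $i\in Z$ and by $1$ otherwise. So those of $[w]_H$ are bounded by $\prod_{i\in Z}|\eta_i|^{-1}$, and we are done if $Z$ is empty.

If $Z$ is not empty, then some entry $H_{kl}$ with $l\notin Z$ is nonconstant. For otherwise the $j$ entries of $v=Hw$ would lie in the $\Fq$-span of fewer than $j$ vectors. Up to sign, $H_{kl}$ is $P$ times the minor of $H^{-1}$ that omits row $l$ and column $k$. Therefore
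$$1<|H_{kl}|\leq|P|\prod_{i\neq l}|\eta_i|\leq|P|\prod_{i\in Z}|\eta_i|,$$
which is the bound we need.

\smallskip
\emph{The inclusion $I(\Delta)\subseteq K$.} Take a set of monic vectors that is not a face. If two of them have the same height, its monomial lies in $K$. If not, the set is independent over $\Fq$ and dependent modulo some prime $P\mid N$. It then contains a $P$-circuit, and again its monomial lies in $K$.
\end{proof}

\section{Hilbert series and degrees of generators}

The numerical properties of $I$ can now be read from $\Delta$.

\begin{proposition}\label{prop:hilb}
The ring $S/I$ is Cohen--Macaulay. The monomials supported on faces of $\Delta$ form a basis of it, and
$$\Hilb(S/I;s)=\sum_{j=0}^r\delta_j\left(\frac{s}{1-s}\right)^j.$$
The ideal $I$ is generated in degrees at most $r+1$. If $N$ is prime and its degree is large in terms of $q$ and $r$, then $I$ has a minimal generator in each degree from $2$ to $r+1$.
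\end{proposition}

\begin{proof}
All but the last statement follow from Theorem~\ref{thm:main}, Proposition~\ref{prop:CM} with Reisner's criterion, and Section~\ref{sec:init}.

Let $R_V$ be the quotient of $S$ by \eqref{eq:rec} alone. By \cite{PSch}, or by Theorem~\ref{thm:main} at level $t$ and rank $\dim_{\Fq}V$, we have for $k\geq1$
\begin{equation}\label{eq:RV}
\dim(R_V)_k=\sum_{j=1}^k\binom{k-1}{j-1}\frac{\#\{\text{$\Fq$-independent $j$-tuples in $V$}\}}{[j]!}.
\end{equation}
The dimension of $(S/I)_k$ is the same sum with unimodular tuples. Let $N$ be prime and let $|N|$ tend to infinity. For $2\leq j\leq r+1$, the number of $j$-tuples independent over $\Fq$ but dependent over $A/N$ is asymptotic to $|N|^{(j-1)(r+1)}$. For $j=1$ there are none. So for $2\leq k\leq r+1$, the image $I'$ of $I$ in $R_V$ has
$$\dim I'_k\sim|N|^{(k-1)(r+1)}/[k]!,\qquad\dim(S_1I'_{k-1})=O\bigl(|N|^{r+(k-2)(r+1)}\bigr).$$
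The second exponent is smaller by one. Hence $I'$, and so also $I$, needs a generator of degree $k$.
\end{proof}

\section{Pink's presentation}

In this section $A$ may be any \newword{coefficient ring}: the ring of functions regular away from one closed point on a smooth projective geometrically connected curve over $\Fq$. The level $N$ is a nonzero proper ideal, $a\mid N$ means $N\subseteq aA$, and $|a|=q^{\deg a}=\#(A/a)$. The definitions of $V$, $M_N$, $S$, $I$ and $R$ carry over. We need only the following facts about admissible levels, all from \cite{P2}.
\begin{itemize}
\item Every nonzero ideal contains an admissible one, and the divisors of an admissible $N$ generate $A$ as an $\Fq$-algebra.
\item For admissible $N$, the open subscheme of $\Proj R$ where all $y_v$ are invertible is $M_N$, and it is dense.
\item For admissible $N$, the normalization of $S/I$ is the ring of modular forms, that is, the section ring of the Hodge bundle on the Satake compactification of $M_N$.
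\end{itemize}
By the second fact, $R$ is generically reduced and its reduced ring is $S/I$. So $R$ is a domain if and only if it is reduced, if and only if $R=S/I$. Also, if $R$ or $\Proj R$ is not reduced, then it has an embedded component and is not Cohen--Macaulay.

\begin{theorem}\label{thm:pink}
Let $R$ be the ring of $A$-reciprocal maps of rank $r$ and level $N$.
\begin{enumerate}
\item If $A=\Fq[t]$ and $N$ is a product of linear polynomials, then $R=S/I$, and this ring is a Cohen--Macaulay domain.
\item If $A=\Fq[t]$, $r\geq3$, and $N$ is any other admissible level, then $\Proj R$ is neither reduced nor Cohen--Macaulay.
\item If $A$ is not a polynomial ring, $r\geq3$, and $(q,r)\neq(2,3)$, then $R$ is neither reduced nor Cohen--Macaulay for all but finitely many admissible $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $J\subseteq I$ be the ideal generated by \eqref{eq:rec} and \eqref{eq:dist}. Dividing \eqref{eq:dist} by $a=P$ shows that $y_u\in\overline J$ for every prime $P\mid N$ and every nonzero $u\in PV$. Let $v$ be a $P$-circuit. Since $A/P=\Fq$, there are $c_i\in\Fq^\times$ such that $u=\sum c_iv_i$ lies in $PV$. All partial sums are nonzero, because the $v_i$ are independent over $\Fq$. By repeated use of \eqref{eq:rec}, the product $y_{v_1}\cdots y_{v_j}$ is a multiple of $y_u$ modulo $\overline J$, so it lies in $\overline J$. Thus $\init J$ contains all the monomials in Theorem~\ref{thm:main}(2). Hence $J=I$, and Proposition~\ref{prop:hilb} applies.

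\smallskip
(2) We construct an Artinian point of $\Proj R$ at which a circuit relation fails. Let $P\mid N$ be a prime of degree at least $2$. There is a second prime $Q\mid N$, since the divisors of a power of $P$ generate only $\Fq[P]$. Write $V=W\oplus V'$ with $W$ and $V'$ free of ranks $1$ and $r-1\geq2$, and write $v'$ for the component of $v\in V$ in $V'$.

Choose $u_1,u_2\in V'$ that are independent modulo every prime factor of $N$ other than $P$, and satisfy $u_1\not\equiv0$ and $u_2\equiv tu_1$ modulo $P$. Then $u=(u_1,u_2)$ is a $P$-circuit. Since $\deg P\geq2$, the plane $U=\Fq u_1+\Fq u_2$ meets $aV'$ only in $0$ for every nonconstant $a\mid N$.

Treat $u_1$ and $u_2$ as indeterminates. Take the subalgebra of $\Cinf(u_1,u_2)$ generated by the $1/x$ for $x\in U\setminus\{0\}$, and let $B$ be its quotient by the ideal generated by all $1/x^2$. This is the Artinian algebra of Orlik and Terao \cite{OT}. The element $1/(u_1u_2)$ is nonzero in $B$. Indeed, it has a simple pole along $u_1=0$, and no linear combination of the $1/x^2$ does.

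Fix a Drinfeld module of rank one with a level structure $\lambda$ on $W$. Define a homomorphism $\rho\colon S\to B$ by
$$\rho(y_v)=\begin{cases}1/\lambda(v)&\text{if }v'=0,\\1/v'&\text{if }v'\in U\setminus\{0\},\\0&\text{otherwise.}\end{cases}$$
We check that $\rho$ respects \eqref{eq:rec}, in the equivalent form $y_{v_1}y_{v_2}+y_{v_1}y_{v_3}+y_{v_2}y_{v_3}=0$ for nonzero vectors with $v_1+v_2+v_3=0$. If all three lie in $W$, this is the relation in rank one. If only $v_1$ lies in $W$, then $\rho(y_{v_3})=-\rho(y_{v_2})$, and the sum maps to $-\rho(y_{v_2})^2=0$. If none lies in $W$, then either all $v_i'$ lie in $U$ and the relation holds in $B$, or at most one does and each term maps to zero.

Next we check \eqref{eq:dist} for nonconstant $a$. The solutions of $aw=v$ with a given component $w'\neq0$ all have the same value $\rho(y_w)$. There are $|a|$ of them, so together they contribute zero. If $v'\neq0$, this accounts for all solutions, and $\rho(y_v)=0$ because $v'\in aV'$. If $v'=0$, what remains is the relation in rank one. Hence $\rho$ factors through $R$.

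Finally we evaluate $f_{P,u}$. If $Hw=u$, then $w_1'$ and $w_2'$ are independent modulo $Q$, and so are nonzero. Thus $[w]_H=y_{w_1}y_{w_2}$, and its image under $\rho$ depends only on $w'$. The kernel of $H$ on $W^2$ has $|P|$ elements, so these images sum to zero. Therefore
$$\rho(f_{P,u})=\frac P{u_1u_2}\neq0.$$
For nonzero $w\in W$ the element $\rho(y_w)$ is a unit. So $f_{P,u}/y_w^2$ is a nonzero function on the chart $y_w\neq0$ of $\Proj R$. It is nilpotent because $f_{P,u}\in I$.

\smallskip
(3) We compare $R$ and $S/I$ in degree $r+1$ as $n=\#V$ tends to infinity, with $A$ and $r$ fixed. For $N\subseteq N_0$, lowering the level gives a finite map of Satake compactifications, of degree $\#\GL_r(A/N)/\#\GL_r(A/N_0)$, which respects the Hodge bundles \cite{P1}. So the degree of $\Proj S/I$ is a constant multiple of $\#\GL_r(A/N)\leq n^r$. Chardin \cite{Ch} proves that a geometrically reduced equidimensional projective scheme of dimension $m$ and degree $D$ has Hilbert function at most $D\binom{k+m}m$ in degree $k$. Hence
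$$\dim(S/I)_{r+1}=O(n^r).$$

On the other hand, $R$ is the quotient of $R_V$ by at most $\varepsilon n/(q-1)$ linear forms. Here $\varepsilon=\sum|a|^{-r}$, summed over the nonconstant $a\in A$ up to scalars. No element of $A$ has degree $1$, since such an element would generate $A$. The elements of degree at most $d$ form a space of dimension at most $d+1$, so they account for at most $q+\cdots+q^d$ terms. Therefore
$$q^r\varepsilon\leq(q+q^2)q^{-r}+\sum_{d\geq3}q^{r+d-dr}.$$
For $r\geq3$ the right side decreases in both $q$ and $r$. It is less than $1/2$ at $(q,r)=(2,4)$ and at $(3,3)$, and so in all our cases. By \eqref{eq:RV} we have $\dim(R_V)_k\sim n^k/[k]!$. Thus
$$\dim R_{r+1}\geq\frac{n^{r+1}}{[r]!}\left(\frac1{q^{r+1}-1}-\frac1{2(q-1)q^r}+o(1)\right).$$
The constant is positive because $2(q-1)\geq q$. So $R\neq S/I$ once $n$ is large, which excludes only finitely many $N$.
\end{proof}

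Pink also expects the ideal of the reduced boundary in $R$ to map isomorphically onto the ideal of cusp forms. That ideal contains the nilradical of $R$, so the map is not injective at the levels in (2) and (3).

\section{Example: Level $t^2+t+1$ over $\mathbb{F}_2$}

Let $q=2$, $N=t^2+t+1$ and $r=1$. Then $V=\mathbb{F}_4$, with ordered basis $1,t$. Write $a=y_1$, $b=y_t$ and $c=y_{t+1}$. The complex $\Delta$ consists of three points. The only reciprocal relation is $ab+ac+bc$, with initial monomial $bc$, and there are no nontrivial distribution relations.

The column $v=(1,t)$ is an $N$-circuit. The Popov matrices that contribute to $f_{N,v}$ are
$$\begin{pmatrix}1&0\\t&N\end{pmatrix},\qquad\begin{pmatrix}t+1&1\\1&t\end{pmatrix},\qquad\begin{pmatrix}N&t+1\\0&1\end{pmatrix}.$$
Define $\mu$ and $\nu$ by $\xi_1=(t+1)\mu+\nu$ and $\xi_2=\mu+t\nu$. Lemma~\ref{lem:popov} reads
$$\frac N{\xi_1\xi_2}=\frac1{\xi_1\mu}+\frac1{\mu\nu}+\frac1{\nu\xi_2}.$$
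For each matrix the equation $Hw=v$ has four solutions. Before the trace is taken, the three matrices contribute
\begin{gather*}
a(a+b+c+\alpha_2)+a^2\xi_1/\mu,\\
(a+b)\alpha_2+a^2\nu/\mu+b^2\mu/\nu+ab+c^2,\\
b(a+b+c+\alpha_2)+b^2\xi_2/\nu.
\end{gather*}
Their sum is $ta^2+(t+1)b^2+c^2+(ab+ac+bc)$. Multiplying $V$ by $t+1$ gives the relation of the circuit $(t+1,1)$. Hence
\begin{align*}
I=\langle\,&ab+ac+bc,\\
&N\,ab+ta^2+(t+1)b^2+c^2,\\
&N\,ac+tc^2+(t+1)a^2+b^2\,\rangle,
\end{align*}
and $\init I=\langle bc,ab,ac\rangle$. As a check, the level structures on $\varphi_t=tX+X^2$ give the points $(1:\beta^{-1}:(\beta+1)^{-1})$ with $\beta^3+t\beta^2+(t+1)\beta+1=0$, and these satisfy the three equations.

In rank two at the same level, $\Delta$ is a connected graph with $\delta_1=15$ vertices and $\delta_2=60$ edges. So $\Proj S/I$ is a curve of degree $60$ and arithmetic genus $46$ in $\mathbb{P}^{14}$, with
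$$\Hilb(S/I;s)=1+15\left(\frac s{1-s}\right)+60\left(\frac s{1-s}\right)^2=\frac{1+13s+46s^2}{(1-s)^2}.$$

\end{document}
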